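\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Prob}{{\sf P}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Two-point concentration of clique chromatic numbers of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The clique chromatic number $\chi_c(G)$ is the least number of parts into which the vertex set of $G$ can be split so that no part contains an inclusion maximal clique. Demidovich and Zhukovskii proved that $\chi_c(G(n,1/2))=\frac12\log_2n-\Theta(\ln\ln n)$ with high probability, and left open the asymptotics of $\chi_c(G(n,p))$ for constant $p<1/2$. For every constant $p\in(0,1)$, we find an explicit function $\sigma$ such that $\chi_c(G(n,p))=\lceil\sigma(n,p)+o(1)\rceil$ with high probability. In particular, the clique chromatic number is concentrated on two consecutive values, and we show that one value is not enough. For $p=1/2$, the difference between $\sigma$ and $\frac12\log_2n-\frac12\log_2\log_2n$ oscillates inside the interval $(1.17,1.23)$.
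\end{abstract}

\section{Introduction}

A vertex coloring of a graph $G$ is a \textit{clique coloring} if each inclusion maximal clique, other than an isolated vertex, receives at least two colors. The least number of colors in such a coloring is the \textit{clique chromatic number} $\chi_c(G)$. We study it for the \textit{random graph} $G(n,p)$ on $[n]:=\{1,\ldots,n\}$, whose edges appear independently with a constant probability $p\in(0,1)$. We put $q=1-p$ and write $\log$ for the binary logarithm. An event holds \textit{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

McDiarmid, Mitsche and Pra\l at \cite{MMP} showed by a greedy argument that whp $\chi_c(G(n,\frac12))\le(\frac12+o(1))\log n$. Alon and Krivelevich \cite{AK} obtained a lower bound of the same order. Then Demidovich and Zhukovskii \cite{DZ} proved that whp
\begin{equation}\label{DZ}
\tfrac12\log n-(3+o(1))\log\ln n\le\chi_c\left(G\left(n,\tfrac12\right)\right)\le\tfrac12\log n-\left(\tfrac12-o(1)\right)\log\ln n.
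\end{equation}
They observed that their proof gives $\frac12\log_{1/q}n-\Theta(\ln\ln n)$ for constant $p\ge\frac12$, and left even the leading term open for $p<\frac12$. Sparse random graphs were treated in \cite{MMP,LMW,FW}. In particular, Fernandez and Warnke \cite{FW} found the leading term for $n^{-o(1)}\le p\ll1$, and they list the case of constant $p$ among the remaining problems.

We determine the typical value itself, for every constant $p$. Let
\[
\ell=\log_{1/p}n,\qquad k=\left\lceil\log_{1/p}\frac{2qn}{\ln n}\right\rceil,\qquad\lambda=np^k,\qquad M=\ell\,p^{-k/2}e^{\lambda/\ell-1}.
\]
Then $\frac{p}{2q}\ln n<\lambda\le\frac1{2q}\ln n$ and $M=\Theta(\sqrt{n\ln n})$. Further, let
\[
\kappa=\begin{cases}\lfloor1/p\rfloor\,q^{\lfloor1/p\rfloor},&p\le\frac12,\\[2pt] qa,&p>\frac12,\end{cases}
\qquad\text{where}\quad a=\max\left\{\sqrt p,\ \frac{q+\sqrt{q^2+4q}}2\right\},
\]
and
\[
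\sigma=\log_{1/q}\frac n{\kappa M}=\frac12\log_{1/q}n-\frac12\log_{1/q}\ln n+O(1).
\]

\begin{theorem}\label{main}
For all constants $p\in(0,1)$ and $\delta>0$, whp
\[
\lceil\sigma-\delta\rceil\le\chi_c(G(n,p))\le\lceil\sigma+\delta\rceil.
\]
\end{theorem}

Thus whp $\chi_c(G(n,p))$ takes one of two consecutive values, and it equals $\lceil\sigma\rceil$ when $\sigma$ stays bounded away from the integers. For $p=\frac12$ we have $\sigma=\frac12\log\frac n{\log n}+\log(2\sqrt x\,e^{1-x})$, where $x=\lambda/\ell\in(\frac{\ln2}2,\ln2]$. The last term lies between $1.178$ and $1.222$, so whp
\[
\left\lceil\frac12\log\frac n{\log n}+1.17\right\rceil\le\chi_c\left(G\left(n,\frac12\right)\right)\le\left\lceil\frac12\log\frac n{\log n}+1.23\right\rceil.
\]
In particular, the second term of the upper bound in \eqref{DZ} is the correct one. The number of concentration points cannot be reduced.

\begin{theorem}\label{notone}
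For every constant $p\in(0,1)$, there is no sequence $s(n)$ such that whp $\chi_c(G(n,p))=s(n)$.
\end{theorem}

The number $M$ is the size at which a typical set contains about as many maximal cliques as vertices. A color class is useful for one of two reasons: either it lies almost entirely in the neighborhood of a vertex, or it has at most about $M$ vertices. The constant $\kappa$ describes the best way of combining these two kinds of classes.

The upper bound is proved in Section \ref{upper}. We run the greedy algorithm of \cite{MMP}, but for most $p$ we stop it while the uncolored set still contains many maximal cliques, and we destroy these by local recoloring.

The lower bound is proved in Section \ref{lower}. Its general plan comes from \cite{AK,DZ} (see also \cite{FW}): attach to a color class a vertex that almost dominates it, and examine the common non-neighborhood of these vertices. We also use the idea of Alon and Krivelevich to reserve a set of non-neighbors for each vertex that is adjacent to too much of a class. The main new ingredient is Lemma \ref{key}. The earlier proofs use cliques so large that a typical set of that size has no common neighbor. At the optimal size $k$, only an $n^{-\Theta(1)}$ fraction of sets have this property, and Lemma \ref{key} works in this regime. Theorem \ref{notone} is proved in Section \ref{two}.

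\medskip
We write $N(v)$ for the neighborhood of $v$, $N_0(v,Y)$ for the set of non-neighbors of $v$ in $Y$, and $N_0(S)$ for the set of vertices outside $S$ with no neighbor in $S$. ``Maximal'' always refers to the whole host graph. Note that a set $W$ contains a maximal clique as soon as it contains a clique with no common neighbor outside $W$. Chernoff's bounds for binomial and hypergeometric variables are used in the form of \cite[Theorems 2.1 and 2.10]{JLR}, and $n$ is always large. Put
\[
d=\lceil\sqrt{\ln n}\,\rceil.
\]
Then $(\ln n)^{O(d)}=n^{o(1)}$, while $p^{-d}$ exceeds every fixed power of $\ln n$. We have $k=\ell-O(\ln\ln n)$, so $c^k=n^{\Theta(1)}$ for each constant $c>1$. Since $p^{-k/2}=\sqrt{n/\lambda}$, Stirling's formula gives
\begin{equation}\label{M}
\frac{M^k}{k!}\,p^{\binom k2}e^{-\lambda}=n^{1/2+o(1)}.
\end{equation}
Finally, $\frac12(q+\sqrt{q^2+4q})$ is the positive root of $x^2-qx-q$. For $p>\frac12$ this polynomial is negative at $2q$ and positive at $1$. So in this case
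\begin{equation}\label{a}
2q<a<1,\qquad\frac aq-1\ge\frac1a,\quad\text{with equality if }a>\sqrt p.
\end{equation}

\section{Upper bound}\label{upper}

In this section $\Gamma$ is a binomial random graph with edge probability $p$ on $n-O(\ln n)$ vertices, and $U$ is a fixed set of its vertices.

\begin{lemma}\label{finish}
Let $x,\tau,y>0$ and an integer $r\ge2$ be constants.
\begin{enumerate}
\item[(a)] If $|U|\le yM$ and $y<\sqrt p$, then whp $U$ contains no maximal clique of $\Gamma$.
\item[(b)] If $U=A_1\sqcup\ldots\sqcup A_r$, where all $|A_i|\le yM$ and $y<1$, then whp $U$ has an $r$-coloring with no monochromatic maximal clique of $\Gamma$.
\item[(c)] Let $U=X\sqcup T\sqcup Y$, where $|X|\le xM$, $|T|\le\tau M$, $|Y|\le yM$. If $x\ge\sqrt p$, $x+\tau<1$ and $xy<1$, then whp $U$ has a $2$-coloring in which no maximal clique of $\Gamma$ that meets $X$ is monochromatic.
\end{enumerate}
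\end{lemma}

Let us first derive the upper bound in Theorem \ref{main}. Let $s=\lceil\sigma+\delta\rceil$, so that $nq^s\le(1-2\varepsilon)\kappa M$ for every sufficiently small constant $\varepsilon>0$. For $j=s-O(1)$ specified below, expose the edges meeting $[j]$. If a vertex has a neighbor in $[j]$, let its color be the least such neighbor. Color class $i$ lies in $N(i)$, so it contains no maximal clique. Whp every vertex of $[j]$ gets a color smaller than $j$, the uncolored set $X=N_0([j])$ has $(1+o(1))nq^j$ vertices, and the class $P$ of color $j$ has $(1+o(1))npq^{j-1}$ vertices. The graph $\Gamma=G(n,p)-[j]$ is still unexposed, and a maximal clique of $G(n,p)$ that avoids $[j]$ is maximal in $\Gamma$.

If $p\le\frac12$, take $r=\lfloor1/p\rfloor\ge2$ and $j=s-r$. Then $X$ splits into $r$ sets of size at most $(1-\varepsilon)M$, and (b) completes the coloring with $r$ new colors.

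If $p>\frac12$, take $j=s-1$ and $x=(1-\varepsilon)a$. Then $|X|\le xM$ and $|P|\le\frac pqxM$. When $a=\sqrt p$, one new color suffices for $X$ by (a). When $a>\sqrt p$, we may assume $x\ge\sqrt p$. By \eqref{a}, $\frac xq-1<\frac1x$, that is, $\frac pqx<(1-x)+\frac1x$. So $P$ splits into sets $T,Y$ as in (c), and we color $X\cup P$ anew in the colors $s-1,s$ according to (c). Cliques inside $P$ are not maximal, because $P\subseteq N(j)$. In all cases whp $\chi_c(G(n,p))\le s$.

\medskip
The proof of Lemma \ref{finish} uses the following first moment estimates, which are verified in the Appendix. For a set $K$ of size $i$, put $\pi(K)=p^{\binom i2}e^{-np^i}$.

\begin{claim}\label{moments}
Let $|U|=\Theta(M)$. There are integer constants $h,H,C$ with the following properties. Call $K\subseteq U$ a \emph{candidate} if $k-h\le|K|\le k+h$. Call two candidates \emph{far} if they share at most $H$ vertices, and \emph{close} if each has at most $H$ vertices outside the other.
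\begin{enumerate}
\item[(i)] Whp all maximal cliques in $U$ are candidates, and any two of them are far or close.
\item[(ii)] The expected number of pairs of candidates $Q,Q'$ (possibly equal) that are both cliques is at most $n^C$.
\item[(iii)] Let $A\subseteq U$, $|A|\le yM$ for a constant $y>0$, and $c\in\{0,1,2\}$. The sum of $\pi(K)$ over the candidates that contain $c$ prescribed vertices and satisfy $|K\setminus A|\le2d$ is at most $n^{(1-c)/2+o(1)}y^k$.
\item[(iv)] A candidate $K$ is a maximal clique with probability $O(\pi(K))$. Moreover, let $t$ be constant, and let $Q,Q',K_1,\ldots,K_t$ be candidates such that each $K_i$ is far from all the other sets in this list. Given that $Q,Q'$ are cliques, all $K_i$ are maximal cliques with probability $O(\prod_i\pi(K_i))$.
\end{enumerate}
\end{claim}

\noindent\textbf{Proof of Lemma \ref{finish}.} By enlarging the sets we may assume $|U|=\Theta(M)$. Part (a) follows from (i), (iii) with $c=0$, and (iv), since $n^{1/2}y^k=n^{-\Omega(1)}$ for $y<\sqrt p$.

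We prove (b) and (c) together, assuming the conclusion of (i). In (c), put $A_1=X\cup T$ and $A_2=Y$. Initially $A_i$ has color $i$. We declare some of the maximal cliques $K\subseteq U$ \textit{risky}, and give each of these a \textit{body}. In (b), $K$ is risky of type $i$ if $|K\setminus A_i|\le d$, and its body is $K\cap A_i$. In (c) there are three types.
\begin{itemize}
\item Type $X$: $|K\setminus X|\le2d$. The body is $K\cap X$. Fix an inclusion maximal family $\mathcal R_X$ of pairwise far cliques of this type.
\item Type $T$: $|K\setminus A_1|\le d$ and $K$ is not of type $X$. The body is $K\cap T$.
\item Type $Y$: $|K\setminus Y|\le d$ and $K$ meets the body of a member of $\mathcal R_X$. We choose one such member and call it the \textit{parent} of $K$. The body is $K\cap Y$.
\end{itemize}
Every body is monochromatic and has at least $d$ vertices. Let $\mathcal R$ be an inclusion maximal family of pairwise far risky cliques, containing $\mathcal R_X$ in case (c). Its members of type $X$ are exactly those of $\mathcal R_X$.

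\smallskip
\textit{Step 1: there is a constant $b$ such that whp every maximal clique $Q\subseteq U$ meets the bodies of at most $b$ members of $\mathcal R$.}

Two sets close to $Q$ cannot be far from each other, so all members of $\mathcal R$ but at most one are far from $Q$. Let $t$ be a large constant. We bound the expected numbers of three kinds of configurations using (ii)--(iv).

Suppose that $t$ members of one type other than $Y$ meet $Q$ and are far from it. Up to $2d$ vertices, each of them lies in a fixed set of size at most $y_0M$, where $y_0=y<1$ in (b) and $y_0=x+\tau<1$ in (c). The expected number of such configurations is at most $n^C(n^{o(1)}y_0^k)^t=o(1)$.

Now suppose that the bodies of $t(t+1)$ members of type $Y$, all far from $Q$, meet $Q$. Then either $t$ of these members have the same parent $Q'$, or $t$ of them have distinct parents that are far from $Q$. In the first case each of the $t$ members contains a vertex of $Q\cap Y$ and a vertex of $Q'\cap X$. The expected number of these configurations is at most $n^C(n^{-1/2+o(1)}y^k)^t$, which is $o(1)$ because $y<1/x\le p^{-1/2}$. In the second case we choose $Q$, then the $t$ members, and then their parents. The expected number is at most $n^C(n^{o(1)}y^kx^k)^t=o(1)$. This proves Step 1.

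\smallskip
\textit{Step 2: recoloring.} By Step 1, the body of a member of $\mathcal R$ has at least $d-bH\ge2H+2$ \textit{private} vertices, meaning vertices in the body of no other member. For each member, change the color of exactly $H+1$ of its private vertices.

Every risky clique is close to some $K\in\mathcal R$ (possibly to itself). So it contains both a recolored and an unchanged private vertex of $K$, and it is not monochromatic. On the other hand, let $Q\subseteq U$ be a maximal clique all of whose vertices now have color $i$. All vertices of $Q\setminus A_i$ were recolored, so $|Q\setminus A_i|\le b(H+1)\le d$ by Step 1. In (b), and in (c) with $i=1$, this makes $Q$ risky, a contradiction. In (c) with $i=2$, a vertex of $Q\cap X$ would be recolored, and hence would lie in the body of a member of $\mathcal R_X$. Then $Q$ would be risky of type $Y$. So $Q\cap X=\varnothing$.\qed

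\section{Lower bound}\label{lower}

\subsection{Cliques in a set $Y$}

Call a graph \textit{typical} if every $k-d$ of its vertices have at most
\[
w:=\left(1+\frac1{\ln n}\right)np^{k-d}=(1+o(1))\lambda p^{-d}
\]
common neighbors, and every $k$ of its vertices have at most $\ln^3n$ common neighbors. By Chernoff's bound, a given set in $G(n,p)$ violates this with probability $e^{-\Omega(\ln^3n)}$. There are $e^{O(\ln^2n)}$ sets, so whp $G(n,p)$ is typical, and then so are all its induced subgraphs.

Let $Y,Z_1,\ldots,Z_t$ be disjoint sets of vertices with union $L$. An \textit{$\alpha$-clique} for $(Y;Z_1,\ldots,Z_t)$ is a clique $K\subseteq L$ of size $k$ that meets every $Z_i$ and contains a non-neighbor of every vertex $v\notin L$ with $|N_0(v,Y)|\ge\alpha|Y|$.

\begin{lemma}\label{key}
For all constants $\alpha\in(0,1)$ and $C>1$ there is $\gamma>0$ such that the following holds. In a binomial random graph $\Gamma$ with edge probability $p$ on at most $n$ vertices, fix disjoint sets $Y,Z_1,\ldots,Z_t$ with
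\begin{equation}\label{sizes}
0\le t\le d,\qquad|Y|=yM,\quad1/C\le y\le C,\qquad1\le|Z_i|\le\sqrt n.
\end{equation}
Put $\theta=\prod_{i=1}^t(|Z_i|/\sqrt n)$. The probability that $\Gamma$ is typical and has no $\alpha$-clique for $(Y;Z_1,\ldots,Z_t)$ is at most
\[
\exp\left(-n^{1/2-o(1)}\min\left\{\theta y^k,\ \theta\sqrt n,\ n^\gamma\right\}\right),
\]
uniformly over the choice of the sets.
\end{lemma}

The proof is postponed to Section \ref{keyproof}. Only $\exp(n^{1/2+o(1)})$ tuples of subsets of $[n]$ satisfy \eqref{sizes}, so the union bound gives the following.

\begin{corollary}\label{all}
Fix $\alpha\in(0,1)$, $C>1$ and $\beta>0$. Whp $G(n,p)$ has an $\alpha$-clique for every tuple that satisfies \eqref{sizes} and $\min\{\theta y^k,\theta\sqrt n\}\ge n^\beta$.
\end{corollary}

\subsection{Dominated sets}

Fix a small $\varepsilon\in(0,\frac12)$ and an integer $s=\sigma+O(1)$. Then $nq^s=\Theta(M)$ and $s=\Theta(\ln n)$. Call $W\subseteq[n]$ \textit{dominated} if $|N_0(v,W)|\le\sqrt n/\ln n$ for some $v\notin W$. The next definition is a sharp counterpart of Property C from \cite{DZ}.

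\begin{definition}
A graph on $[n]$ has Property \textbf{D} if
\begin{enumerate}
\item[(D1)] for all disjoint $S,S'$ with $|S|\le s+d$ and $|S'|\le d$, the number of vertices of $N_0(S)$ adjacent to all of $S'$ is $(1\pm\frac1{\ln n})nq^{|S|}p^{|S'|}$;
\item[(D2)] for every $S$ with $|S|\le s$, every non-dominated set $W$ with
\[
|W\cap N_0(S)|\ge\max\left\{(1+2\varepsilon)M,\ \frac{|N_0(S)|}{\ln^2n}\right\}
\]
contains a maximal clique.
\end{enumerate}
\end{definition}

\begin{lemma}\label{D}
Whp $G(n,p)$ has Property \textbf{D}.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{D}.} Condition (D1) concerns $e^{O(\ln^2n)}$ binomial variables with means at least $n^{1/2-o(1)}$, so it follows from Chernoff's bound. We deduce (D2) from (D1) and Corollary \ref{all}.

Let $Y_0=W\cap N_0(S)$, and let $B$ be the set of all $v\notin W$ with $|N_0(v,Y_0)|<\frac q4|Y_0|$. Clearly $B\cap S=\varnothing$. Suppose that $B$ has a subset $B'$ of size $d$. Then at least half of the vertices of $Y_0$ have fewer than $qd/2$ non-neighbors in $B'$. By (D1), the number of such vertices in $N_0(S)\setminus B'$ is at most
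\[
2|N_0(S)|\,\Prob\left(\mathrm{Bin}(d,q)<qd/2\right)\le2|N_0(S)|e^{-qd/8}=o(|Y_0|).
\]
This contradiction shows that $|B|<d$.

Since $W$ is not dominated, there are disjoint sets $Z_v\subseteq N_0(v,W)$, $v\in B$, each of size $\lfloor\sqrt n/\ln^2n\rfloor$. Together they have $o(M)$ vertices. Choose $Y\subseteq Y_0\setminus\bigcup_vZ_v$ of size $\lceil(1+\varepsilon)M\rceil$ so that $|N_0(v,Y)|\ge\frac q8|Y|$ for all $v\notin W\cup B$. A uniformly random subset works with probability $1-ne^{-\Omega(M)}$. Here $\theta=n^{-o(1)}$ and $y\ge1+\varepsilon$, so Corollary \ref{all} gives a $\frac q8$-clique for $(Y;(Z_v)_{v\in B})$. It lies in $W$ and has no common neighbor outside $W$.\qed

For $p>\frac12$ we also need to know that the maximal cliques in a common non-neighborhood cannot be destroyed by deleting few vertices.

\begin{lemma}\label{robust}
Let $p>\frac12$, $(1+\varepsilon)a<1$ and $nq^{s-1}\ge(1+4\varepsilon)aM$. Put $z=\lceil\sqrt n\,((1+\varepsilon)a)^k\rceil$. Whp, for all $S$ of size $s-1$ and all $D\subseteq N_0(S)$ with $|D|\le sz$, the set $N_0(S)\setminus D$ contains a maximal clique.
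\end{lemma}

\noindent\textbf{Proof of Lemma \ref{robust}.} Since $a^k\ge p^{k/2}\ge n^{-1/2}$, we have
\begin{equation}\label{z}
(1+\varepsilon)^k\le z\le n^{1/2-\Omega(1)}.
\end{equation}
Fix $S$, expose the edges meeting $S$, and suppose that $|N_0(S)|$ is as in (D1). For every $D$, the set $Y=N_0(S)\setminus D$ has size $yM$ with $(1+3\varepsilon)a\le y=O(1)$. Apply Lemma \ref{key} to $\Gamma=G(n,p)-S$ with $t=0$ and $\alpha=q/2$. As $\sqrt n\,y^k\ge zn^{\Omega(1)}$ and $z\le\sqrt n$, the probability that $\Gamma$ is typical and has no $\alpha$-clique for $Y$ is at most $\exp(-zn^{\Omega(1)})$. There are $\exp(O(z\ln^2n))$ choices of $S$ and $D$, so whp such a clique exists for all of them. By (D1), each vertex outside $S\cup Y$ has $(q+o(1))|Y|$ non-neighbors in $Y$. The vertices of $S$ have no neighbors in $Y$. So the clique has no common neighbor outside $Y$.\qed

\subsection{The last color classes}\label{last}

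Consider a clique coloring, with classes $W_1,\ldots,W_s$ (possibly empty), of a graph with Property \textbf{D}. Let $W_1,\ldots,W_j$ be the dominated classes, with witnesses $v_1,\ldots,v_j$, and put
\[
r=s-j,\qquad S=\{v_1,\ldots,v_j\},\qquad X=N_0(S),\qquad u=s-|S|\ge r.
\]
Call the vertices of $\bigcup_{i\le j}N_0(v_i,W_i)$ \textit{exceptional}. There are $O(\sqrt n)=o(M)$ of them. Every vertex of $X$ is exceptional or lies in a non-dominated class. Therefore (D2) gives $|X|\le o(M)+r(1+2\varepsilon)M+s|X|/\ln^2n$. By (D1), $|X|=(1+o(1))nq^{s-u}=\Omega(M)$, and so
\begin{equation}\label{count}
nq^s\le(1+2\varepsilon+o(1))\,rq^uM.
\end{equation}

Now let $s=\lceil\sigma-\delta\rceil-1$, and take $\varepsilon$ so small that $nq^s\ge(1+4\varepsilon)\kappa M$ and, if $p>\frac12$, also $(1+\varepsilon)a<1$. We assume the conclusions of Corollary \ref{all} and Lemmas \ref{D} and \ref{robust}, and show that the coloring cannot exist. By \eqref{count},
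\[
uq^u\ge rq^u>\kappa.
\]
The sequence $iq^i$ is non-decreasing up to $i=\lfloor1/p\rfloor$ and decreasing afterwards. For $p\le\frac12$ its maximum is $\kappa$, which is already a contradiction.

Let $p>\frac12$. By \eqref{a}, $iq^i\le2q^2<\kappa$ for $i\ge2$. Hence $r=u=1$: the vertices $v_1,\ldots,v_{s-1}$ are distinct, and $W_s$ is the only non-dominated class. By Lemma \ref{robust}, $|X\setminus W_s|>sz$. So for some $i<s$ there is a set $Z\subseteq W_i\cap X$ of size $z$. Put
\[
U=N_0(S\setminus\{v_i\}),\qquad Y=W_i\cap U\cap N(v_i).
\]
The sets $Y$ and $Z$ are disjoint. By (D1) and \eqref{count},
\[
(1+4\varepsilon-o(1))\frac aqM\le|U|\le\frac2qM.
\]
Every vertex of $U\setminus Y$ is exceptional or belongs to $W_s$, and $|W_s\cap U|<(1+2\varepsilon)M$ by (D2). Using \eqref{a}, we get
\[
|Y|\ge|U|-(1+2\varepsilon+o(1))M\ge\left(\frac aq-1\right)M\ge\frac Ma.
\]
By (D1), a vertex $v\notin S\cup Y$ has $(p^2+o(1))|U|$ neighbors in $U\cap N(v_i)$. Since $(1+p)a\ge(1+p)\sqrt p>1.06$,
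\[
|N_0(v,Y)|\ge(1-p^2)|U|-(1+2\varepsilon+o(1))M\ge\bigl((1+p)a-1\bigr)M\ge\frac M{20}\ge\frac q{40}|Y|.
\]
For the pair $(Y;Z)$, both $\theta y^k\ge zn^{-1/2}a^{-k}$ and $\theta\sqrt n=z$ are at least $(1+\varepsilon)^k$, by the definition of $z$ and \eqref{z}. So Corollary \ref{all} gives a $\frac q{40}$-clique for $(Y;Z)$. It contains a vertex of $Z$, which has no neighbor in $S$. Hence it has no common neighbor outside $Y\cup Z\subseteq W_i$, and $W_i$ contains a maximal clique. This contradiction proves the lower bound in Theorem \ref{main}.

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

\noindent\textbf{Outline of the proof.} We do not count the $k$-sets without common neighbors, since they are too rare to be controlled by degree conditions. Instead we split a $k$-set into $k-d$ vertices and $d$ vertices, and expose only the edges going from the first part to the outside. This leaves $n^{o(1)}$ outside vertices that may still extend the set. The event that the set is a clique and none of these vertices extends it is increasing in the inner edges and decreasing in the remaining outer edges. So one application of Janson's inequality handles both requirements. Two such events share an outer edge only if the sets share both a vertex and a possible extender. The second coincidence gains the factor $n^\gamma$, which pays for the union bound.

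\medskip
We use the following form of Janson's inequality, due to Riordan and Warnke \cite[Theorem 1]{RW}. Let $E_1,E_2,\ldots$ be finitely many increasing events in a finite product of two-point probability spaces. Let $\mu=\sum_i\Prob(E_i)$, and let $\overline\Delta$ be the sum of $\Prob(E_i\cap E_j)$ over the ordered pairs such that $i=j$ or $E_i,E_j$ are dependent. Then
\begin{equation}\label{janson}
\Prob(\text{no }E_i\text{ holds})\le\exp\left(-\mu^2/(2\overline\Delta)\right).
\end{equation}

\noindent\textbf{Proof.} Put $m=|Y|$ and $L=Y\cup Z_1\cup\ldots\cup Z_t$. Fix a partition $Y=Y'\sqcup Y''$ with $|Y''|=\lfloor m/\ln n\rfloor$. Let $\mathcal F$ be the family of sets $K=K'\sqcup K''$, where $K'$ consists of one vertex of each $Z_i$ and $k-d-t$ vertices of $Y'$, and $K''$ consists of $d$ vertices of $Y''$.

Expose the edges between $L\setminus Y''$ and the complement of $L$. Let $V_0$ be the set of all $v\notin L$ with $|N_0(v,Y')|\ge\alpha m/2$. It contains every $v\notin L$ with $|N_0(v,Y)|\ge\alpha m$. For $K\in\mathcal F$, let $B_K$ be the set of common neighbors of $K'$ in $V_0$. If $K,J\in\mathcal F$ and $|K\cap J|\le k-2d$, then $|K'\cup J'|\ge k$. So, if $\Gamma$ is typical, then
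\begin{equation}\label{B}
|B_K|\le w\ \text{ for all }K,\qquad|B_K\cap B_J|\le\ln^3n\ \text{ whenever }|K\cap J|\le k-2d.
\end{equation}
Condition \eqref{B} depends only on the exposed edges. Fix any outcome that satisfies it.

To make the probabilities below equal, introduce independent auxiliary Bernoulli variables $\xi_K$ with $\Prob(\xi_K=1)=(1-p^d)^{w-|B_K|}$. Let $E_K$ be the event that $K$ is a clique, no vertex of $B_K$ is adjacent to all of $K''$, and $\xi_K=1$. If $E_K$ holds, then $K$ is an $\alpha$-clique. Each $E_K$ has probability
\[
\rho=p^{\binom k2}(1-p^d)^w.
\]
These events are increasing in the following independent variables: the indicators of edges inside $L$, the indicators of \textit{non-edges} between $Y''$ and $V_0$, and the $\xi_K$. Thus \eqref{janson} applies, and it remains to bound $\overline\Delta/\mu^2$. This ratio is the expectation, over independent uniformly random $K,J\in\mathcal F$, of
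\[
R(K,J):=\Prob(E_K\cap E_J)/\rho^2
\]
times the indicator that $K=J$ or $E_K,E_J$ are dependent.

Let $i=|K\cap J|$. The conditions imposed by $E_K\cap E_J$ on different vertices of $B_K\cup B_J$ are independent, and each holds with probability at most $1-p^d$. So for $K\ne J$ we have $R(K,J)\le p^{-\binom i2}(1-p^d)^{-|B_K\cap B_J|}$, while $R(K,K)=1/\rho$. Since $p^d\ln^3n=o(1)$ and $p^dw=(1+o(1))\lambda$, \eqref{B} yields
\begin{equation}\label{R}
R(K,J)\le\begin{cases}2p^{-\binom i2},&i\le k-2d,\\ n^{o(1)}e^\lambda p^{-\binom i2},&i\le k.\end{cases}
\end{equation}

\textit{Pairs with $i\le1$.} The events can be dependent only if $K''\cap J''\ne\varnothing$ and $B_K\cap B_J\ne\varnothing$. These two conditions are independent, because $B_K$ is determined by $K'$. The first has probability at most $d^2/|Y''|=n^{-1/2+o(1)}$. A vertex $v\in V_0$ belongs to $B_K$ with probability at most $(1-\alpha/2)^{k-2d}=n^{-\gamma+o(1)}$, where $\gamma=\log_p(1-\alpha/2)>0$. So the second condition has probability at most
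\[
\sum_{v\in V_0}\Prob(v\in B_K)^2\le n^{-\gamma+o(1)}\,{\sf E}|B_K|\le n^{-\gamma+o(1)}w=n^{-\gamma+o(1)}.
\]
By \eqref{R}, these pairs contribute at most $n^{-1/2-\gamma+o(1)}$.

\smallskip
\textit{Pairs with $i\ge2$.} Write $(k)_i=k(k-1)\cdots(k-i+1)$. Consider an $i$-subset of $K$ with $i_1$ vertices in $Y'$, $i_2$ in $Y''$ and $i_3$ in $Z_1\cup\ldots\cup Z_t$. It lies in $J$ with probability at most
\[
\frac{(k)_{i_1}}{(|Y'|)_{i_1}}\left(\frac d{|Y''|}\right)^{i_2}\frac{n^{-i_3/2}}\theta\le\frac{n^{o(1)}}\theta\cdot\frac{(k)_i}{m^i}.
\]
Here we used that $(|Y'|)_{i_1}\ge n^{-o(1)}m^{i_1}$, that $d/|Y''|$ and $n^{-1/2}$ are at most $(\ln^2n)/m$, and that $i_2+i_3\le2d$. Therefore
\[
\Prob(|K\cap J|=i)\,p^{-\binom i2}\le\frac{n^{o(1)}}\theta f(i),\qquad\text{where }f(i)=\binom ki\frac{(k)_i}{m^i}\,p^{-\binom i2}.
\]
We have $f(i)\le(k^2p^{-i/2}/m)^i$. This is at most $n^{-1+o(1)}$ for $2\le i\le5$, and at most $(n^{-0.2+o(1)})^i\le n^{-1}$ for $6\le i\le0.6k$. For $0.6k<i<k$,
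\[
\frac{f(i+1)}{f(i)}=\frac{(k-i)^2}{(i+1)mp^i}>1.
\]
Hence, by \eqref{M}, $f(i)\le f(k)=e^{-\lambda}y^{-k}n^{-1/2+o(1)}$ for all $i>0.6k$. Use the first bound of \eqref{R} for $i\le0.6k$ and the second for $i>0.6k$. Altogether,
\[
\frac{\overline\Delta}{\mu^2}\le n^{-1/2+o(1)}\left(\frac1{n^\gamma}+\frac1{\theta\sqrt n}+\frac1{\theta y^k}\right),
\]
and the lemma follows from \eqref{janson}.\qed

\section{Two values are needed}\label{two}

Theorem \ref{notone} follows from a structural property of nearly optimal colorings.

\begin{lemma}\label{structure}
Let $s=\sigma+O(1)$. Whp every clique coloring of $G(n,p)$ in $s$ colors has a class $W$ such that $|N_0(v,W)|\le1$ for some $v\notin W$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{structure}.} We use the notation from the first paragraph of Section \ref{last}. By \eqref{count}, $uq^u=\Omega(1)$. Hence $r\le u=O(1)$ and $|X|=\Theta(M)$. So all but $O(1)$ indices $i\in[s]$ are \textit{simple}, meaning that $i\le j$ and $v_i$ occurs only once among $v_1,\ldots,v_j$. For a simple $i$, let $P_i$ be the set of vertices outside $S$ whose only neighbor in $S$ is $v_i$. By (D1), $|P_i|=(p/q+o(1))|X|$.

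Let $g$ be a large constant. For a set $I$ of $g$ simple indices, put $U_I=N_0(S\setminus\{v_i:i\in I\})$. Then $|U_I|=(1+o(1))q^{-g}|X|$, and by (D2) the non-dominated classes cover at most $2rM$ vertices of $U_I$. The sets $P_i$, $i\in I$, are disjoint subsets of $U_I$. A vertex of $P_i\setminus W_i$ is exceptional or lies in a non-dominated class, so $\sum_{i\in I}|P_i\setminus W_i|\le(2r+o(1))M$. As $g$ is large, fewer than $g$ simple indices violate
\begin{equation}\label{private}
|P_i\setminus W_i|\le\frac{pq}2|P_i|.
\end{equation}

Suppose that $I$ consists of $g$ simple indices that satisfy \eqref{private}, and that for each $i\in I$ there is a vertex $z_i\in N_0(v_i,W_i)\setminus S$. Consider the vertices of $U_I$ that, for each $i\in I$, are adjacent to $z_i$ or non-adjacent to $v_i$. By (D1), their number is
\[
(1+o(1))(q+p^2)^g|U_I|=(1+o(1))(1+p^2/q)^g|X|.
\]
All but $(2r+o(1))M$ of them lie in $\bigcup_{i\in I}(W_i\cap N(z_i))$. As $g$ is large, $|W_i\cap N(z_i)|\ge2M$ for some $i\in I$. Choose $Y$ with
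\[
W_i\cap P_i\cap N(z_i)\subseteq Y\subseteq W_i\cap N(z_i),\qquad2M\le|Y|=O(M).
\]
By (D1) and \eqref{private}, every $v\notin W_i\cup\{v_i\}$ has at least $(pq/2-o(1))|P_i|\ge\alpha|Y|$ non-neighbors in $Y$, for a suitable constant $\alpha>0$. Corollary \ref{all} with $t=0$ gives an $\alpha$-clique $K$ for $Y$. Then $K\cup\{z_i\}$ is a clique in $W_i$ with no common neighbor outside $W_i$, which is impossible.

Hence $N_0(v_i,W_i)\subseteq S$ for $s-O(1)$ indices $i$. These sets are disjoint and $|S|\le s$, so one of them has at most one element.\qed

\noindent\textbf{Proof of Theorem \ref{notone}.} Suppose that whp $\chi_c(G(n,p))=s(n)$. By Theorem \ref{main}, $s(n)=\sigma+O(1)\to\infty$. Take an optimal coloring of $G(n,p)$ and $W,v$ as in Lemma \ref{structure}, and expose the edges at a new vertex $n+1$. With probability at least $pq$, it is adjacent to $v$ and has no neighbor in $N_0(v,W)$. In that case add it to $W$. Every monochromatic clique containing $n+1$ is extended by $v$, and every maximal clique avoiding $n+1$ was maximal before. Thus $\Prob(\chi_c(G(n+1,p))\le s(n))\ge pq-o(1)$. This forces $s(n+1)\le s(n)$ for all large $n$, a contradiction.\qed

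\section{Conclusion}

For every constant $p$, whp $\chi_c(G(n,p))=\lceil\sigma+o(1)\rceil$. With $x=\lambda/\ell$, we can write
\[
\sigma=\log_{1/q}\left(\kappa^{-1}p^{-k/2}\,xe^{1-x}\right).
\]
On an interval of values of $n$ with a fixed $k$, the parameter $x$ is asymptotically proportional to $n$ and runs from $\frac p{2q}\ln\frac1p$ to $\frac1{2q}\ln\frac1p$. On this interval $\sigma$ is a constant plus a fixed strictly concave function of $x$. So the proportion of those $n$ for which $\sigma$ is within $\delta$ of an integer tends to $0$ with $\delta$, and a single value is attained whp along a set of $n$ of density one. The formula also shows that the typical value need not be monotone in $n$. For $p=1/20$, the function $\sigma$ loses more than $2.3$ between $x=1$ and the end of each interval, so the typical clique chromatic number drops by at least $2$ infinitely often.

We have not determined the probabilities of the two values when $\sigma$ is within $o(1)$ of an integer. It would also be interesting to know whether the argument of Lemma \ref{key} can give the asymptotics for $n^{-1/3+\varepsilon}\le p\le n^{-\varepsilon}$, a problem posed in \cite{FW}.

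\section*{Appendix: proof of Claim \ref{moments}}

For $m=yM$ with $y=\Theta(1)$, put $\nu_i=m^ip^{\binom i2}/i!$. Then $\nu_{i+1}/\nu_i=mp^i/(i+1)$, which is $n^{-1/2+o(1)}$ for $i=k+O(1)$. By \eqref{M}, for bounded $j$,
\begin{equation}\label{nu}
\nu_{k+j}=n^{(1-j)/2+o(1)}y^ke^\lambda.
\end{equation}

\textit{Parts (i) and (ii).} Take $m=|U|$. By \eqref{nu}, $\nu_k=n^{O(1)}$, and $\nu_{k+h}=o(1)$ for a large constant $h$. So whp $U$ has no clique of size $k+h$. For $i<k$ we have $\nu_i/\nu_{i+1}\le n$. Hence the expected number of maximal cliques in $U$ of size less than $k-h$ is at most
\[
\sum_{j>h}\nu_k\,n^j\exp(-\lambda p^{-j}/2),
\]
which is $o(1)$ for large $h$, because $\lambda=\Theta(\ln n)$. Fix such an $h$.

Let $i_1,i_2\in[k-h,k+h]$. The expected number of pairs of cliques in $U$ of sizes $i_1,i_2$ with exactly $c$ common vertices is at most
\[
\nu_{i_1}\binom{i_1}c\frac{m^{i_2-c}}{(i_2-c)!}\,p^{\binom{i_2}2-\binom c2}\le\nu_{i_1}\nu_{i_2}2^{i_1}\left(\frac{i_2}m\right)^cp^{-c^2/2}\le n^{C_0}p^{c(k-c)/2}
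\]
for a constant $C_0$, since $i_2/m=O(p^{k/2})$. As $c\le k+h$, this is always $n^{O(1)}$, which gives (ii). If $H>h$ and $H<c<k+h-H$, then $c(k-c)\ge(H-h)k/2$, and the bound is at most $n^{C_0-(H-h)/4+o(1)}$. So, for a large constant $H$, whp every such pair has $c\le H$ or $c\ge k+h-H$. This gives (i).

\smallskip
\textit{Part (iii).} Take $m=yM$. The function $\varphi(j)=\frac j2\ln n+\lambda p^j$ is convex, and $\varphi(\pm1)\ge\varphi(0)$ because $\frac p{2q}\ln n<\lambda\le\frac1{2q}\ln n$. So $\varphi(j)\ge\lambda$ for every integer $j$. By \eqref{nu},
\[
\nu_i\,e^{-np^i}\le n^{1/2+o(1)}y^k\qquad\text{for }|i-k|\le h.
\]
It remains to note that the number of candidates of size $i$ in the sum is at most
\[
\sum_{g=0}^{2d}|U|^g\frac{m^{i-c-g}}{(i-c-g)!}\le\frac{m^i}{i!}\left(\frac im\right)^c\sum_{g=0}^{2d}\left(\frac{i|U|}m\right)^g=\frac{m^i}{i!}\,n^{-c/2+o(1)}.
\]

\textit{Part (iv).} Each $K_i$ shares $O(1)$ pairs of vertices with the other sets. So, given that $Q,Q'$ are cliques, all $K_i$ are cliques with probability $O\bigl(\prod_ip^{\binom{|K_i|}2}\bigr)$. By Bonferroni's inequality, a vertex outside $U$ is a common neighbor of some $K_i$ with probability at least $\sum_ip^{|K_i|}-O(p^{2k})$. These events are independent for the $n-O(M)$ vertices outside $U$, and they are independent of the edges inside $U$. Since $Mp^k$ and $np^{2k}$ tend to $0$, none of them occurs with probability at most $(1+o(1))\prod_i\exp(-np^{|K_i|})$. The same computation with $t=1$ and without $Q,Q'$ gives the bound for a single candidate.\qed

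\end{document}
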